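\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}

\usepackage{xspace}
\usepackage{mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\UER}{\ensuremath{\forall\exists\R}\xspace}
\newcommand{\SUER}{\ensuremath{\forall\exists_{<}\R}\xspace}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dDH}{\vec{d}_{\mathrm{H}}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\sepdot}{\, . \,}
\newcommand{\wdequiv}{\ :\equiv\ }

\newcommand{\problemname}[1]{{\normalfont\textsc{#1}}}
\newcommand{\Hausdorff}{\problemname{Hausdorff}\xspace}
\newcommand{\DirectedHausdorff}{\problemname{Directed Hausdorff}\xspace}
\newcommand{\UETR}{\problemname{UETR}\xspace}
\newcommand{\StrictUETR}{\problemname{Strict-UETR}\xspace}
\newcommand{\UStrict}{$\forall$-strict\xspace}

\newtheorem{openproblem}{Open Problem}

\title{A Short Proof for the Complexity of the Hausdorff Distance}
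\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation $\rightarrow$ Computational geometry}
\keywords{Hausdorff Distance, Semi-Algebraic Set, Universal Existential Theory of the Reals, Quantifier Elimination}
\hideLIPIcs
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
  Jungeblut, Kleist and Miltzow proved that it is \SUER-complete to decide whether two semi-algebraic sets are within a given Hausdorff distance.
  We give a short proof of their theorem.
  Hardness and membership follow from a single normal form, and the only result we import is singly exponential quantifier elimination.
\end{abstract}

\section{Introduction}

How hard is it to tell whether two shapes are close to each other?
For finite point sets, one compares all pairs of points.
For shapes given by polynomial inequalities, Jungeblut, Kleist and Miltzow~\cite{JKM} showed that the question is complete for a class on the second level of the real polynomial hierarchy.
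Their proof takes a long sequence of transformations of formulas.
In this paper, we replace that sequence by two compactness arguments and the Pythagorean theorem.

\subsection{Problem Definition}

A set $A \subseteq \R^n$ is \emph{semi-algebraic} if it is the solution set of a quantifier-free formula~$\varphi_A$, i.e., of a Boolean combination of polynomial equations and inequalities with integer coefficients.
For non-empty $A, B \subseteq \R^n$, the \emph{directed} and the \emph{undirected Hausdorff distance} are
\[
    \dDH(A,B) := \adjustlimits\sup_{a \in A} \inf_{b \in B} \norm{a-b}
    \qquad \text{and} \qquad
    \dH(A,B) := \max\bigl\{\dDH(A,B), \dDH(B,A)\bigr\}
    \text{,}
\]
where $\norm{\cdot}$ is the Euclidean norm.
An instance of \Hausdorff consists of $\varphi_A$, $\varphi_B$ and a number $t \in \N$ in binary, and we have to decide if $\dH(A,B) \leq t$.
The dimension~$n$ is not fixed.
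In \DirectedHausdorff, we have to decide if $\dDH(A,B) \leq t$.

\subsection{Algorithmic Complexity}

The input of the problem \UETR is a sentence
\[
    \forall X \in \R^n \sepdot \exists Y \in \R^m : \varphi(X,Y)
\]
with quantifier-free~$\varphi$, and the task is to determine its truth value.
In \StrictUETR, the formula~$\varphi$ is built from strict inequalities by means of~$\land$ and~$\lor$ only.
The closures of these two problems under polynomial-time many-one reductions (in the bit model) are the classes \UER and \SUER.

\subsection{Problem and Results}

Our contribution is a new proof of the following theorem.

\begin{theorem}[Jungeblut, Kleist and Miltzow~\cite{JKM}]
    \label{thm:main}
    \Hausdorff and \DirectedHausdorff are \SUER-complete.
\end{theorem}

Our reduction produces compact sets and the threshold $t = 1$.
The proof is complete at the end of \cref{sec:membership}.
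Afterwards, we use the same tools to recover three related results from~\cite{JKM,SS} in a few lines each: hardness for $t = 0$, which rules out approximation within any factor, and the two equalities $\forall^*\exists\R = \SUER = \UER$.
We do not revisit the refinement in~\cite{JKM} to sets defined by equations of low degree.

\subsection{Related Work}

\subsubsection{Earlier Proofs}

The complexity of \Hausdorff was raised as a question by Dobbins, Kleist, Miltzow and Rz\k{a}\.{z}ewski~\cite{DKMR}.
The hardness proof in~\cite{JKM} bounds first the universal and then the existential variables.
It then modifies the sentence so that its counterexamples, if any, contain an open ball, estimates the radius of this ball, and magnifies it.
The two range bounds and the radius estimate each require quantifier elimination and a bound on the solutions of polynomial systems (the Ball Theorem).
Membership is a separate argument.
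It converts formulas into equations, needs further estimates of the same kind, and ends by invoking a theorem of D'Costa, Lefaucheux, Neumann, Ouaknine and Worrell~\cite{DLNOW} on bounded sentences.

Later, Schaefer and \v{S}tefankovi\v{c}~\cite{SS} proved $\SUER = \UER$, along with its analogue on every level of the hierarchy, from an effective {\L}ojasiewicz inequality of Solern\'{o}.
This offers a second route to membership.
Combined with the hardness result of~\cite{JKM}, it shows that \Hausdorff is \UER-complete.

Our proof shares the use of quantifier elimination with~\cite{JKM}.
It needs no Ball Theorem, no {\L}ojasiewicz inequality, no conversion into equations, no analysis of the counterexamples, and no earlier completeness result.

\subsubsection{Origins of the Tools}

Several of our ingredients are known.
Simulating infinitesimals by repeated squaring, with quantifier elimination as the justification, is a standard device; see Koiran~\cite{Koiran} and the elimination of the infinitesimal quantifier by B\"{u}rgisser and Cucker~\cite[Section~9]{BC}.
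\Cref{lem:separated} is a version of it with three parameters.
The two approximations of a formula in \cref{sec:normal_form} are variants of those that Gabrielov and Vorobjov~\cite{GV} use to bound Betti numbers.
Bounding witnesses by a finite subcover is an argument from~\cite{DLNOW}.
From~\cite{JKM} we take the notion of a \UStrict sentence and the plan of storing witnesses in extra coordinates.
What we add is the normal form that combines these ideas, and the two direct reductions based on it.

\subsection{Techniques and Proof Overview}

A sentence $\forall X \sepdot \exists Y : \varphi(X,Y)$ says that the projection of the solution set of~$\varphi$ covers~$\R^n$.
Distances cannot distinguish a set from its closure, so a reduction has to cope with projections that are dense without being everything.
The example in~\cite{JKM} is $XY > 1$, whose projection misses only the origin.

We therefore restrict~$X$ to a ball of squared radius~$c$, and we shrink the solution set to a \emph{compact} set by asking each strict inequality to hold with margin~$1/d$, inside a ball of squared radius~$d$.
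The projection of a compact set is closed, so the difficulty disappears.
Relaxing all inequalities again by a much smaller amount~$1/e$ gives an \emph{open} set, and with it a strict sentence.
Compactness shows that neither step changes the truth value if $c \ll d \ll e$.
We never estimate how large these numbers have to be in either argument.
Instead, one lemma says that all sufficiently separated triples $(c,d,e)$ behave alike.

The open form yields membership.
The compact form yields hardness once we place the witnesses on a unit sphere.
Every witness then contributes exactly~$1$ to the squared distance, so nothing has to be magnified.

\subsection{Organization}

\Cref{sec:prelim} fixes notation, and \cref{sec:toolbox} treats separated triples.
The normal form is proved in \cref{sec:normal_form}.
We derive hardness in \cref{sec:hardness} and membership in \cref{sec:membership}.
\Cref{sec:further} collects the further consequences, and \cref{sec:open} poses two questions.

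\section{Preliminaries}
\label{sec:prelim}

As in~\cite{JKM}, polynomials are given as sums of monomials, with binary coefficients and unary exponents.
Capital letters $X, Y, \ldots$ are (blocks of) variables, and small letters are their values.
We write $S(\varphi)$ for the solution set of a formula~$\varphi$.

By De Morgan's laws, we may and do assume that every quantifier-free formula is built with~$\land$ and~$\lor$ from \emph{strict} atoms $P > 0$ and \emph{weak} atoms $P \geq 0$.
Here $P \neq 0$ stands for two strict atoms and $P = 0$ for two weak ones.
Such a formula is \emph{monotone}: if it is true, it stays true when more of its atoms become true.
If all its atoms are weak, then its solution set is closed and its negation has only strict atoms.

A sentence $\forall X \sepdot \exists Y : \varphi(X,Y)$ is \emph{\UStrict} if no variable of~$X$ occurs in a weak atom.
This includes all instances of \StrictUETR.

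To write down large numbers, we use the formula
\[
    \chi(U) \wdequiv U_0 = 2 \land \bigwedge_{i=1}^{3N} U_i = U_{i-1}^2
    \text{,}
\]
where $N \in \N$ is chosen later.
Its only solution is the point~$u$ with $u_i = 2^{2^i}$.

\section{Toolbox for Separated Parameters}
\label{sec:toolbox}

We import the following result, in the special case of two quantifier blocks.

\begin{theorem}[Quantifier elimination {\cite[Theorem~14.16]{BPR}}]
    \label{thm:qe}
    Consider a prenex formula with $\ell \geq 1$ free variables and two quantifier blocks of sizes $n, m \geq 1$.
    Suppose that its polynomials have degree at most $\delta \geq 2$ and integer coefficients of bit length at most~$\tau$.
    Then it is equivalent to a quantifier-free formula whose polynomials have degree at most $\delta^{O(nm)}$ and integer coefficients of bit length at most $\tau\delta^{O(nm\ell)}$.
\end{theorem}

Let $\norm{P}_1$ be the sum of the absolute values of the coefficients of~$P$.
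For a formula of length at most~$L$ with at most two blocks, the resulting degrees, bit lengths and numbers of monomials are all at most $2^{O(L^4)}$.
Hence there is an absolute constant $\gamma \in \N$ such that every resulting polynomial~$P$ satisfies
\begin{equation}
    \label{eqn:K}
    \deg P < K
    \quad \text{and} \quad
    \norm{P}_1 \leq 2^K \text{,}
    \qquad \text{where } N := \gamma L^4 \text{ and } K := 2^N
    \text{.}
\end{equation}
Our reductions only compute the number~$N$; they never eliminate a quantifier.

\begin{lemma}
    \label{lem:leading}
    Let $P \in \R[Z_1, \ldots, Z_k]$ be non-zero and of degree less than~$K$.
    Let~$\lambda$ be its leading coefficient in the lexicographic order with $Z_k \succ \cdots \succ Z_1$.
    If $z_1 \geq \norm{P}_1 / \abs{\lambda}$ and $z_i \geq z_{i-1}^K$ for all $i > 1$, then $P(z)$ has the sign of~$\lambda$.
\end{lemma}

\begin{proof}
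    Note that $1 \leq z_1 \leq \cdots \leq z_k$.
    Let~$\mu$ be the leading monomial, let~$\nu$ be another monomial of~$P$, and let~$i$ be the largest index at which their exponents differ.
    If $i > 1$, then $\mu(z)/\nu(z) \geq z_i / z_{i-1}^{K-1} \geq z_{i-1} \geq z_1$.
    If $i = 1$, then $\mu(z)/\nu(z) \geq z_1$ as well.
    So the non-leading terms contribute at most $(\norm{P}_1 - \abs{\lambda})\,\mu(z)/z_1 < \abs{\lambda}\,\mu(z)$ in absolute value.
\end{proof}

We call a triple of reals $(c,d,e)$ \emph{$K$-separated} if $c \geq 2^K$, $d \geq c^K$ and $e \geq d^K$.

\begin{lemma}
    \label{lem:separated}
    Let~$\theta$ be a prenex formula of length at most~$L$, with at most two quantifier blocks and with free variables among $C,D,E$.
    For~$K$ as in~\eqref{eqn:K}, the formula~$\theta$ has the same truth value at all $K$-separated triples.
\end{lemma}

\begin{proof}
    Eliminate the quantifiers.
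    Each non-zero polynomial in the result satisfies~\eqref{eqn:K} and has an integer leading coefficient, so $\abs{\lambda} \geq 1$.
    By \cref{lem:leading}, its sign is the same at all $K$-separated triples.
\end{proof}

\section{A Normal Form for \texorpdfstring{$\forall$}{Forall}-Strict Sentences}
\label{sec:normal_form}

Let $\varphi(Z)$ be quantifier-free, and let $D, E$ be new variables.
We define two formulas.
\begin{itemize}
    \item To obtain $\varphi[D]$, replace each strict atom $P > 0$ of~$\varphi$ by $DP - 1 \geq 0$, and add the conjunct $D - \norm{Z}^2 \geq 0$.
    All atoms of $\varphi[D]$ are weak.
    \item To obtain $\varphi[D,E]$, replace each atom $Q \geq 0$ of $\varphi[D]$ by $EQ + 1 > 0$.
    All atoms of $\varphi[D,E]$ are strict.
\end{itemize}

\begin{observation}
    \label{obs:exhaustion}
    For $d \geq 1$, the sets $S(\varphi[d])$ are compact, they grow with~$d$, and their union is $S(\varphi)$.
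\end{observation}

Indeed, the sets are closed and bounded.
The other two claims follow from monotonicity, because the condition $dP(z) \geq 1$ implies $P(z) > 0$, is preserved when~$d$ grows, and holds for large~$d$ if $P(z) > 0$.

\begin{theorem}
    \label{thm:normal_form}
    Given a \UStrict sentence $\Phi :\equiv \forall X \in \R^n \sepdot \exists Y \in \R^m : \varphi(X,Y)$, we can compute in polynomial time an integer~$N$ in unary such that for $(c,d,e) := (u_N, u_{2N}, u_{3N})$ the following are equivalent:
    \begin{enumerate}[(i)]
        \item $\Phi$,
        \item $\forall X \in \R^n \sepdot \exists Y \in \R^m : \norm{X}^2 > c \lor \varphi[d](X,Y)$,
        \item $\forall X \in \R^n \sepdot \exists Y \in \R^m : \norm{X}^2 > c \lor \varphi[d,e](X,Y)$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    Let $\theta_1(C,D)$ and $\theta_2(C,D,E)$ be the formulas in (ii) and (iii) with variables in place of $c,d,e$.
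    Let~$L$ be the larger of their lengths, and take $N$ and~$K$ from~\eqref{eqn:K}.
    Then $c = 2^K$, $d = c^K$ and $e = d^K$, so $(c,d,e)$ is $K$-separated.

    \subparagraph*{(i) implies (ii).}
    Let $\norm{x_0}^2 \leq c$ and pick~$y_0$ with $\varphi(x_0,y_0)$.
    Choose $d_0 \geq d$ so large that $d_0 > \norm{(x_0,y_0)}^2$, and that $d_0 P(x_0,y_0) > 1$ for each strict atom $P > 0$ that is true at $(x_0,y_0)$.
    These inequalities survive a small change of~$x_0$, and the weak atoms of~$\varphi$ do not involve~$X$.
    Hence $\varphi[d_0](x,y_0)$ holds for all~$x$ in a neighborhood of~$x_0$.
    Finitely many such neighborhoods cover the ball $\norm{x}^2 \leq c$.
    If~$d'$ is the largest of their values~$d_0$, then $\theta_1(c,d')$ is true.
    The triple $(c, d', (d')^K)$ is $K$-separated, so $\theta_1(c,d)$ is true by \cref{lem:separated}.

    \subparagraph*{(ii) implies (iii).}
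    This is monotonicity, since $Q \geq 0$ implies $eQ + 1 > 0$.

    \subparagraph*{(iii) implies (i).}
    Let $x \in \R^n$, and set $c' := \max\{c, \norm{x}^2\}$ and $d' := (c')^K$.
    By \cref{lem:separated}, $\theta_2(c',d',j)$ is true for every integer $j \geq (d')^K$.
    So there are points~$y_j$ with $\varphi[d',j](x,y_j)$.
    They satisfy $\norm{y_j}^2 < d' + 1$, so we may pass to a subsequence that converges to some~$y$.
    If an atom $Q \geq 0$ of $\varphi[d']$ is false at $(x,y)$, then $jQ(x,y_j) + 1 \to -\infty$.
    Thus, for large~$j$, every atom of $\varphi[d',j]$ that is true at $(x,y_j)$ comes from an atom of $\varphi[d']$ that is true at $(x,y)$.
    Monotonicity gives $\varphi[d'](x,y)$, and hence $\varphi(x,y)$.
\end{proof}

\section{\texorpdfstring{\SUER}{Strict-UER}-Hardness of \Hausdorff}
\label{sec:hardness}

Hardness follows from the compact form~(ii).

\begin{theorem}
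    \label{thm:hardness}
    \Hausdorff and \DirectedHausdorff are \SUER-hard, even for compact sets and $t = 1$.
\end{theorem}

\begin{proof}
    Let $\Phi :\equiv \forall X \in \R^n \sepdot \exists Y \in \R^m : \varphi(X,Y)$ be an instance of \StrictUETR, and take $N, c, d$ from \cref{thm:normal_form}.
    Let $G := \{x \in \R^n \mid \norm{x}^2 \leq c\}$ and $T := S(\varphi[d])$, and let $H \subseteq \R^n$ be the projection of~$T$ to the $X$-coordinates.
    The sets~$T$ and~$H$ are compact, and
    \begin{equation}
        \label{eqn:cover}
        \Phi \text{ is true} \iff G \subseteq H
        \text{.}
    \end{equation}

    \subparagraph*{Construction.}
    In $\R^n \times \R^m \times \R$, consider the compact sets
    \begin{align*}
        A_0 &:= \{(x,0,0) \mid x \in G\} \quad \text{and} \\
        B_0 &:= \{(x,v,z) \mid x \in G,\ (x, d \cdot v) \in T,\ \norm{v}^2 + z^2 = 1\}
        \text{.}
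    \end{align*}
    As~$B_0$ might be empty, we add the point $p := (0,0,2)$ to both sets.
    We also append the solution~$u$ of~$\chi$ to every point, which changes no distance:
    \[
        A := (A_0 \cup \{p\}) \times \{u\}
        \qquad \text{and} \qquad
        B := (B_0 \cup \{p\}) \times \{u\}
        \text{.}
    \]
    To describe~$A$ and~$B$, we use the conjunct $\chi(U)$ and write $U_N$ for~$c$ and $U_{2N}$ for~$d$.
    Substituting $U_{2N} V$ for~$Y$ maps monomials to monomials, so both descriptions can be computed in polynomial time.

    \subparagraph*{Correctness.}
    Every $(x,y) \in T$ has $\norm{y/d} \leq 1$.
    Therefore the projection of~$B_0$ to the $X$-coordinates is exactly $G \cap H$.
    For $(x,0,0) \in A_0$ and $(x',v,z) \in B_0$, the Pythagorean theorem gives
    \[
        \norm{(x,0,0) - (x',v,z)}^2 = \norm{x - x'}^2 + 1
        \text{.}
    \]
    Choosing $x = x'$ shows that $\dDH(B,A) \leq 1$ always holds.
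    In the other direction, $p$ has distance at least~$2$ from~$A_0$.
    So $(x,0,0) \in A_0$ has distance at most~$1$ from $B_0 \cup \{p\}$ if and only if~$x$ lies in the closure of $G \cap H$, which is $G \cap H$ itself.
    Consequently,
    \[
        \dH(A,B) \leq 1 \iff \dDH(A,B) \leq 1 \iff G \subseteq H
        \text{,}
    \]
    and~\eqref{eqn:cover} completes the proof.
\end{proof}

\section{\texorpdfstring{\SUER}{Strict-UER}-Membership of \Hausdorff}
\label{sec:membership}

Membership follows from the open form~(iii).

\begin{lemma}
    \label{lem:forall_strict}
    Deciding \UStrict sentences is in \SUER.
\end{lemma}

\begin{proof}
    Statement (iii) of \cref{thm:normal_form} is equivalent to
    \[
        \forall X, U \sepdot \exists Y :
        \neg\chi(U) \lor \norm{X}^2 > U_N \lor \varphi[U_{2N},U_{3N}](X,Y)
        \text{.}
    \]
    As $\neg\chi$ has only strict atoms, this is an instance of \StrictUETR.
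\end{proof}

\begin{theorem}
    \label{thm:membership}
    \Hausdorff and \DirectedHausdorff belong to \SUER.
\end{theorem}

\begin{proof}
    Given $\varphi_A$, $\varphi_B$ and~$t$, consider the sentence
    \[
        \forall R, X \sepdot \exists Y :
        R < 1 \lor \neg\varphi_A[R](X) \lor
        \bigl(\varphi_B(Y) \land R\norm{X-Y}^2 < Rt^2 + 1\bigr)
        \text{.}
    \]
    It states that for all $r \geq 1$, each $a \in S(\varphi_A[r])$ has some $b \in B$ with $\norm{a-b}^2 < t^2 + 1/r$.
    By \cref{obs:exhaustion}, the sets $S(\varphi_A[r])$ lie in~$A$, and each point of~$A$ belongs to them for all large~$r$.
    So the sentence is true if and only if $\dDH(A,B) \leq t$.
    It is \UStrict, because its only weak atoms are those of $\varphi_B(Y)$.

    For \Hausdorff, take the conjunction with the sentence for $\dDH(B,A) \leq t$, written in fresh variables, and move the quantifiers to the front.
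    The result is again \UStrict.
    In both cases, \cref{lem:forall_strict} applies.
\end{proof}

If inputs that describe an empty set are to be rejected, we add the conjunct $\exists Y, Y' : \varphi_A(Y) \land \varphi_B(Y')$, which keeps the sentence \UStrict.
Together, \cref{thm:hardness,thm:membership} prove \cref{thm:main}.

\section{Distance Zero, Exotic Quantifiers and Weak Inequalities}
\label{sec:further}

This section is not needed for \cref{thm:main}.
Its first two proofs reuse the notation $G, T, H, A_0, p$ from \cref{sec:hardness}.

\subsection{Distance Zero}

Hardness for $t = 0$ is obtained in~\cite{JKM} for the directed distance, through a reduction of B\"{u}rgisser and Cucker~\cite{BC}.
We get it directly by replacing the sphere with a cone.

\begin{corollary}
    Both problems remain \SUER-hard for $t = 0$.
    Hence, unless $\mathsf{P} = \SUER$, neither distance can be approximated within any factor in polynomial time.
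\end{corollary}

\begin{proof}
    Let $B_1 := \{(x,sy,s) \mid (x,y) \in T,\ 0 < s \leq 1\}$.
    Since~$T$ is compact, the closure of~$B_1$ is obtained by also allowing $s = 0$.
    So this closure contains~$A_0$ if and only if $G \subseteq H$.
    Let $B := B_1 \cup \{p\}$ and $A := A_0 \cup B$.
    Then $\dH(A,B) = \dDH(A,B)$, and by~\eqref{eqn:cover} this value is zero if and only if~$\Phi$ is true.
    To describe~$B_1$ in coordinates $(X,V,Z)$, take $0 < Z \leq 1$ and $\varphi[d](X,V/Z)$, and clear the denominators in each atom by a power of~$Z$.
    Finally, append~$u$ as before.
\end{proof}

\subsection{Exotic Quantifiers}

Following~\cite{BC}, the sentence $\forall^* X \sepdot \exists Y : \varphi(X,Y)$ means that the projection of $S(\varphi)$ is dense in~$\R^n$.
The class $\forall^*\exists\R$ consists of the problems that reduce to deciding such sentences.

\begin{theorem}[\cite{JKM}]
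    $\forall^*\exists\R = \SUER$.
\end{theorem}

\begin{proof}
    Denseness is expressed by the \UStrict sentence
    \[
        \forall R, X \sepdot \exists X', Y : \varphi(X',Y) \land R\norm{X-X'}^2 < 1
        \text{,}
    \]
    so \cref{lem:forall_strict} gives one inclusion.
    For the other one, note that the closed set~$H$ contains the ball~$G$ if and only if $H \cup (\R^n \setminus G)$ is dense.
    By~\eqref{eqn:cover}, an instance~$\Phi$ of \StrictUETR is thus equivalent to
    $\forall^* X \sepdot \exists U, Y : \chi(U) \land \bigl(\norm{X}^2 > U_N \lor \varphi[U_{2N}](X,Y)\bigr)$.
\end{proof}

\subsection{Weak Inequalities}

The next reduction follows the idea of Schaefer and \v{S}tefankovi\v{c}, with \cref{lem:leading} in place of Solern\'{o}'s inequality.

\begin{theorem}[\cite{SS}]
    $\UER = \SUER$.
    In particular, \Hausdorff is \UER-complete.
\end{theorem}

\begin{proof}
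    Let $\Phi :\equiv \forall X \sepdot \exists Y : \varphi(X,Y)$ be any instance of \UETR.
    Define
    \[
        \theta(X,R,E) \wdequiv \exists X', Y : \varphi[R](X',Y) \land E\norm{X-X'}^2 < 1
        \text{,}
    \]
    and take $N$ and~$K$ from~\eqref{eqn:K} for the length of~$\theta$.
    We claim that $\exists Y : \varphi(x,Y)$ holds if and only if $\theta(x,r,r^K)$ holds for arbitrarily large~$r$.

    If $\varphi(x,y)$ holds, then $X' = x$ and $Y = y$ work for all large~$r$.
    Now suppose that there is no such~$y$.
    For each $r \geq 1$, the point~$x$ lies outside the compact projection of $S(\varphi[r])$, so $\theta(x,r,e)$ is false for all large~$e$.
    Eliminate the quantifiers from~$\theta$ and substitute~$x$.
    This leaves finitely many real polynomials in $R$ and~$E$ of degree less than~$K$.
    By \cref{lem:leading}, there is an $r_0 \geq 1$ such that each of them has constant sign on the region $r \geq r_0$, $e \geq r^K$.
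    Hence $\theta(x,r,e)$ is false on this whole region, and the claim follows.

    By the claim, $\Phi$ is equivalent to
    \[
        \forall X, Z \sepdot \exists R_0, \ldots, R_N :
        R_0 > Z \land \bigwedge_{i=1}^N R_i = R_{i-1}^2 \land \theta(X,R_0,R_N)
        \text{.}
    \]
    In prenex form, this sentence is \UStrict, and \cref{lem:forall_strict} applies.
\end{proof}

\section{Open Problems}
\label{sec:open}

We end with two questions suggested by the proof.
Real algebraic geometry enters it only through \cref{lem:separated}, and only for the two formulas~$\theta_1$ and~$\theta_2$.

\begin{openproblem}
    Can \cref{thm:normal_form} be proved by a short argument that avoids quantifier elimination?
\end{openproblem}

Schaefer and \v{S}tefankovi\v{c}~\cite{SS} conjecture that every level of the real hierarchy is captured by strict sentences over closed bounded domains.
Our compactness arguments handle a single quantifier alternation.

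\begin{openproblem}
    Is there an analogue of \cref{thm:normal_form} for three or more quantifier blocks?
\end{openproblem}

\end{document}
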